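# Near perfect matchings from minimum codegree on a nearly linear number of vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved that if $k\nmid n$ and $n\ge n_0(k)$, then every $k$-uniform hypergraph on $n$ vertices with minimum codegree at least $\lfloor n/k\rfloor$ has a matching of size $\lfloor n/k\rfloor$. His proof needs $n$ to be at least exponential in $k$. We prove the theorem, in a stronger rainbow form, for all $n\ge Ck(\log k)^2$ with $k\nmid n$, where $C$ is an absolute constant. We also show that no bound linear in $k$ suffices. The same construction disproves a conjecture of Huang and Zhang on intersecting families.

## 1. Introduction

A *$k$-graph* is a $k$-uniform hypergraph. Write $\nu(H)$ for the largest size of a matching in $H$. Write $\delta(H)$ for the *minimum codegree*, the least number of edges containing a set of $k-1$ vertices. Logarithms are natural unless a base is shown.

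Han proved the following conjecture of Rödl, Ruciński and Szemerédi [14].

**Theorem (Han [5]).** *Let $k\ge3$, and let $n$ be sufficiently large with $k\nmid n$. Every $n$-vertex $k$-graph with $\delta(H)\ge\lfloor n/k\rfloor$ has a matching of size $\lfloor n/k\rfloor$.*

The degree bound is sharp: the $k$-sets meeting a fixed set of $d<n/k$ vertices form a $k$-graph with $\delta=\nu=d$. Let $n_0(k)$ be the least integer such that the theorem holds for all $n\ge n_0(k)$.

### Previous results

No explicit bound on $n_0(k)$ is given in [5], and the proof requires $n\ge e^{\Omega(k)}$. Indeed, its extremal case needs a parameter $\epsilon$ with $\sqrt\epsilon\,k^{k-1}/(k-1)!<1/2$, and its absorbing matching then has more than $1/\epsilon$ edges.

The theorem has been extended to other minimum degrees [6, 13, 2] and to multipartite hypergraphs (see [1]). For perfect matchings, the exact thresholds for all minimum degrees were recently found in [7]. The rainbow codegree threshold for perfect matchings, which is about $n/2$, was found in [12]. All these theorems fix $k$ and take $n$ sufficiently large.

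Less is known when $k$ is large compared with $n/k$. A greedy argument in [14] gives
$$\nu(H)\ge\min\{\delta(H),\lfloor n/k\rfloor-k+2\}$$
for all $n$, but this says nothing when $n<k(k-1)$. For matchings of size two, Huang and Zhang [9] proved that an intersecting $k$-graph with $k\ge3$ and $n\ge4k-5$ has $\delta\le1$; see also [11, 3]. They conjectured [9, Conjecture 4.1] that for $n\ge2k+1$ and $d<k$, every intersecting $k$-graph has a $d$-set lying in at most $\binom{n-d-1}{k-d-1}$ edges. For $d=k-1$ and $n=2k+1$, this is exactly the assertion of Han's theorem.

### New results

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $k\ge3$, $n\ge Ck(\log k)^2$, $k\nmid n$ and $s=\lfloor n/k\rfloor$. If $H_1,\dots,H_s$ are $k$-graphs on the same $n$ vertices and $\delta(H_i)\ge s$ for all $i$, then there are pairwise disjoint edges $e_1\in H_1,\dots,e_s\in H_s$.*

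Taking all $H_i$ equal gives Han's theorem for $n\ge Ck(\log k)^2$. To my knowledge, the rainbow statement is new even for fixed $k$ and large $n$.

**Corollary 2.** *If $k\ge3$ and $n\ge Ck(\log k)^2$, then every $n$-vertex $k$-graph satisfies $\nu(H)\ge\min\{\delta(H),\lceil n/k\rceil-1\}$.*

*Proof.* Let $s$ be this minimum, and write $n-ks=(k-1)j+r$ with $j\ge0$ and $1\le r\le k-1$. As in [5], add $j$ new vertices and all $k$-sets meeting them. The new $k$-graph has $k(s+j)+r$ vertices and minimum codegree at least $s+j$. By Theorem 1 it has $s+j$ disjoint edges, and at least $s$ of them lie in $H$. ∎

**Theorem 3.** *Let $s\ge2$, $r\ge1$ and $h=2(s+r)$. There is $M\le6\exp(2h^{9h})$ such that, for every $k\ge M$, some $k$-graph $H$ on $n=ks+r$ vertices has $\delta(H)\ge n/M\ge s$ and $\nu(H)<s$.*

The case $s=2$ gives intersecting families on $2k+r$ points with codegree linear in $k$, which disproves the Huang–Zhang conjecture. Taking $r=1$, the two theorems give, for an absolute $c>0$ and all large $k$,
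$$
c\,k\,\frac{\log\log k}{\log\log\log k}\le n_0(k)\le \lceil Ck(\log k)^2\rceil .
$$
Thus $n_0(k)=k^{1+o(1)}$ and $n_0(k)/k\to\infty$. The exact order of $n_0(k)/k$ remains open.

### Method

We cut the vertex set at random into cells of size $k$ and apply the degree condition only to sets close to a cell. There are few such sets, so union bounds cost only powers of $\log n$. Absorbers made of about $\log n$ edges are then found by counting and the minimax theorem.

The basic absorbing exchange is from [14], and the two-for-one exchange is from [10, 14]. Section 5.2 adapts Han's stability and extremal arguments [5]. Theorem 3 uses a quantitative form, proved here, of a theorem of Haight [4] and Ruzsa [15].

## 2. Random cells

Sections 2–5 prove Theorem 1. Let $V$ be the vertex set, write $n=ks+r$ with $1\le r<k$, and put $m=\lceil\log n\rceil$. We write $g+v$ for $g\cup\{v\}$ and $g-v$ for $g\setminus\{v\}$.

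The symbol $o(1)$ denotes a quantity tending to zero as $C\to\infty$, uniformly in $k$ and $n$. Since $m\le1+\log k+\log(s+1)$, we have
$$m^2=o(s),\qquad n=(1+o(1))ks .$$

Fix a sufficiently small absolute constant $\alpha>0$ with $1/\alpha$ an integer. The constant $C$ is chosen after $\alpha$. Set
$$
a=\lceil\log_2(2/\alpha)\rceil,\qquad D=\alpha^{-3},\qquad \Delta=10Dm,\qquad t=\Delta/\alpha .
$$
Both $\Delta$ and $t$ are $O(m)$.

For each *colour* $i\in[s]$ and each $(k-1)$-set $g$, fix a set $N_i(g)$ of exactly $s$ vertices $v$ with $g+v\in H_i$.

We use one tail bound. Let $|N|=s$, and let $Y$ be a uniformly random subset, of prescribed size, of a set of at least $0.9n$ vertices. Then
$$
\Pr\bigl(|N\cap Y|\ge2|Y|/k+y\bigr)\le e^{-y}. \tag{1}
$$
Indeed, exponential moments for sampling without replacement are at most those for sampling with replacement [8, Theorem 4]. Hence
$$\mathbb E\,e^{|N\cap Y|}\le\Bigl(1+\frac{(e-1)s}{0.9n}\Bigr)^{|Y|}\le e^{2|Y|/k},$$
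and Markov's inequality gives (1).

Order $V$ uniformly at random. Cut the ordering into *cells* $K_1,\dots,K_s$ of size $k$ and a remainder $K_0$ of size $r$. Let $F$ consist of the last vertex of each of the $s$ cells. The indices $1,\dots,10t$ form the *reservoir*. For $J\subseteq[s]$, put $K_J=K_0\cup\bigcup_{j\in J}K_j$.

**Lemma 4.** *With probability $1-o(1)$, the following hold for every $i\in[s]$ and every $(k-1)$-set $g$, where $d=|g\setminus K_i|$.*

(a) *$|N_i(g)\cap K_J|\le2|J|+\log\binom s{|J|}+(2d+6)m$ for all $J\subseteq[s]$.*

(b) *$|N_i(g)\cap F|\le2s/k+(2d+6)m$.*

(c) *If $d\le3D$, then $N_i(g)$ meets at least $t$ reservoir cells.*

*Proof.* Specify $g$ by its positions in the ordering. For a given $d$ there are at most $sn^dk^{d+1}\le n^{2d+1}$ choices of $i$ and these positions. Condition on the vertices in these positions. This determines $N_i(g)$, and the other vertices remain uniformly ordered.

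By (1), inequality (a) fails for a given $J$ with probability at most $\binom s{|J|}^{-1}n^{-2d-5}$, and (b) fails with probability at most $n^{-2d-5}$. The sum over all choices is at most $k(s+2)n^{-4}=o(1)$.

If (c) fails, then $N_i(g)$ misses some $9t$ reservoir cells. This has probability at most
$$\binom{10t}{t}(1-s/n)^{(9t-1)k}\le e^{-4t}.$$
There are at most $(3D+1)n^{6D+1}\le e^t$ choices with $d\le3D$. ∎

## 3. Absorbers

A *task* is a tuple $\tau=(i,g,x,y)$, where $i$ is in the reservoir, $g$ is a $(k-1)$-subset of $K_i$, and $x,y$ are distinct vertices outside $g$. There are at most $10tkn^2\le n^3$ tasks.

Let $J$ be a set of $m$ colours outside the reservoir, and let $X$ be a set of $mk$ vertices. We say that $(J,X)$ *serves* $\tau$ if:

- $X$ is disjoint from $g+x+y$; and
- $X$ has a partition into edges $e_j\in H_j$ ($j\in J$), one of which has the form $e_j=f+v+w$ with $|f|=k-2$, $f+x+y\in H_j$ and $g+v\in H_i$.

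Replacing this $e_j$ by $f+x+y$ and $g+v$ gives disjoint edges, one of each colour in $J\cup\{i\}$. They cover all of $X\cup(g+x+y)$ except $w$.

**Lemma 5.** *There are an ordering satisfying Lemma 4, a partition of $V\setminus K_0$ into $k$-sets $S_1,\dots,S_s$, a set of $o(s)$ "frozen" indices containing the reservoir, and disjoint $m$-sets $J_1,J_2,\dots$ of frozen indices outside the reservoir, such that:*

(i) *$|S_j\setminus K_j|\le3$ for all $j$, and $S_j=K_j$ if $j$ is in the reservoir or is not frozen;*

(ii) *$S_j\in H_j$ for all $j\in\bigcup_pJ_p$;*

(iii) *every task is served by at least $10t$ of the pairs $\bigl(J_p,\bigcup_{j\in J_p}S_j\bigr)$.*

We call the pairs in (iii) *absorbers*.

*Proof.* Start with $S_j=K_j$ for all $j$. Reveal $K_0$ and the reservoir cells, which determines the tasks. We make $\ell=10^{10}t$ attempts to build an absorber. Each attempt reveals at most $4m$ further cells, so $O(m^2)=o(s)$ cells are revealed in total. Their indices will be the frozen ones. Given the history, the unrevealed vertices are always uniformly arranged in the unrevealed positions.

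**One attempt.** Let $W$ be the union of the unrevealed cells, and put $n'=|W|=(1-o(1))n$. Let $J$ consist of the first $m$ unrevealed indices. The input is a list of tasks $\tau_j=(i_j,g_j,x_j,y_j)$ for $j\in J$. Let $Z$ be the set of all the $x_j$ and $y_j$.

Reveal $K_j$ for $j\in J$, and let $f_j$ consist of its first $k-3$ vertices. The attempt *fails* if one of these cells meets $Z$. Otherwise, for each $j\in J$ in turn, pick
$$
z_j\in N_j(f_j+x_j+y_j),\qquad v_j\in N_{i_j}(g_j),\qquad w_j\in N_j(f_j+z_j+v_j). \tag{2}
$$
Each pick is uniform among the vertices of the indicated set that lie in unrevealed cells, are outside $Z$, and have not yet been picked. If there are ever fewer than $s/2$ choices, the attempt stops and is *blocked*.

After all $3m$ picks, reveal the cells containing them. The attempt *fails* if two picks lie in the same cell. Otherwise it *succeeds*, and for each $j\in J$ we exchange the last three vertices of $S_j$ with $z_j,v_j,w_j$. Then $S_j=f_j+z_j+v_j+w_j\in H_j$. With $X=\bigcup_{j\in J}S_j$, the pair $(J,X)$ serves every input task $\tau_j$, using $f=f_j+z_j$.

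**Claim.** *Let $\eta=10^{-8}$. Given any history, there is a distribution on inputs such that, for every task $\tau$, with probability at least $\eta/2$ the attempt either is blocked, or succeeds with $(J,X)$ serving $\tau$.*

*Proof of the claim.* First fix an input. Each of the two kinds of failure has probability $O(m^2k/n)=o(1)$.

Call a successful outcome $(f_j,z_j,v_j,w_j)_{j\in J}$ *sparse* if each of the $3m$ neighbourhoods in (2) has at most $10m$ vertices in $X$. Apply (1), with $y=5m$, to each $N_{i_j}(g_j)$. Apply it also, conditionally on $f_j$, to $N_j(f_j+u+u')$ for every pair of vertices $u,u'\notin f_j$. With probability $1-o(1)$, all these sets have at most $7m$ vertices in $\bigcup_{j\in J} f_j$. Since $X$ has only $3m$ other vertices, a success that is not sparse has probability $o(1)$.

As $2n/s\le3k$, any particular successful outcome has probability at most
$$
\frac{((k-3)!)^m}{n'(n'-1)\cdots(n'-m(k-3)+1)}\Bigl(\frac2s\Bigr)^{3m}
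\le\frac{((k-3)!)^m(3k)^{3m}}{(mk)!\binom{n'}{mk}} .
$$

Now fix $X$, and count the sparse outcomes giving $X$ by choosing $f_j,z_j,v_j,w_j$ in order. Their number is at most
$$
(10m)^{3m}\prod_{l=1}^m\binom{lk}{k-3}
=\frac{(10m)^{3m}(mk)!}{((k-3)!)^m\prod_{l=0}^{m-1}(lk+1)(lk+2)(lk+3)} .
$$
The last product is at least $(k^{m-1}(m-1)!)^3$. We also have $km\le n\le e^m$ and $m^m\le e^m m!$. Therefore
$$
\Pr(\text{sparse success giving }X)
\le\binom{n'}{mk}^{-1}\Bigl(\frac{km(30m)^m}{m!}\Bigr)^3
\le\binom{n'}{mk}^{-1}(30e^2)^{3m}. \tag{3}
$$

Let $\lambda$ be any distribution on tasks, and draw the $m$ input tasks independently from $\lambda$. For an $mk$-set $X\subseteq W$, let $\lambda_X$ be the $\lambda$-measure of the tasks served by $(J,X)$. A success can give $X$ only if $(J,X)$ serves all the input tasks, which has probability $\lambda_X^m$. Since (3) holds for every fixed input, summing over $X$ gives
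$$
\Pr(\text{sparse success with }\lambda_X\le\eta)\le\bigl(\eta(30e^2)^3\bigr)^m\le9^{-m}=o(1).
$$

So with probability $1-o(1)$ the attempt is blocked or succeeds with $\lambda_X>\eta$. Hence, for an independent task $\tau$ drawn from $\lambda$, the event in the claim has probability at least $\eta/2$. This holds for every $\lambda$, and there are finitely many tasks and inputs. The minimax theorem proves the claim. ∎

Use the distribution from the claim at every attempt. For a fixed task, the number of attempts that are blocked or produce an absorber serving it stochastically dominates a binomial variable of mean $\ell\eta/2=50t$. By Chernoff's bound, this number is below $10t$ with probability at most $e^{-t}=o(n^{-3})$.

Thus, with probability $1-o(1)$, this number is at least $10t$ for every task, and the ordering satisfies Lemma 4. By Lemma 4(a), each neighbourhood in (2) then has only $o(s)$ vertices in $K_0$ and the revealed cells. At most $5m$ other vertices are excluded from any pick. So no attempt is blocked, and (iii) follows. Properties (i) and (ii) hold by construction. ∎

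## 4. Exchanging vertices

Fix the objects in Lemma 5. The rest of the proof is deterministic.

We call $S_1,\dots,S_s$ *slots*, and we change them by exchanging vertices. Put $S_0=K_0$. Each slot is declared *closed* or *open*, and a closed slot $S_i$ is always an edge of $H_i$. An open slot $S_i$ has a *marked* vertex $x_i$, and we write $h_i=S_i-x_i$.

Initially the closed slots are those of the absorbers. In each unfrozen slot, mark its vertex of $F$. In the other open slots, mark any vertex. Throughout this section we maintain
$$
|S_j\setminus K_j|<3D,\qquad |S_j\setminus(K_j\cup F)|\le a+6\qquad(j\in[s]). \tag{4}
$$

**Lemma 6.** *Suppose (4) holds. Let $i\in[s]$ and let $g$ be a $(k-1)$-set.*

(a) *If $|g\setminus K_i|\le3D$, then $|N_i(g)\cap S_j|\le\Delta$ for $0\le j\le s$.*

(b) *If $|g\setminus K_i|\le13\Delta$ and $\alpha^3\le\zeta\le\alpha^{1/5}$, then the union of $S_0$ and at most $\zeta s$ slots contains at most $2\sqrt\zeta\,s$ vertices of $N_i(g)$.*

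*Proof.* (a) By Lemma 4(a) and (4), the count is at most $2+\log s+(6D+6)m+3D\le\Delta$.

(b) Let $J$ index the slots. We count three kinds of vertices of $N_i(g)$.

- At most $\zeta s(2+\log(e/\zeta))+o(s)$ lie in $K_J$, by Lemma 4(a).
- At most $\min\{\zeta sk,2s/k\}+o(s)\le\sqrt{2\zeta}\,s+o(s)$ lie both in $F$ and in these slots, by Lemma 4(b).
- At most $(a+6)\zeta s$ others lie in these slots, by (4).

The total is at most $\bigl(\sqrt{2\zeta}+O(\zeta\log(1/\alpha))+o(1)\bigr)s$, with an implied constant independent of $\alpha$. This is at most $2\sqrt\zeta\,s$, because $\sqrt\zeta\le\alpha^{1/10}$ and $\alpha$ is small. ∎

Let $P$ be a set of indices of open slots, and let $S_j$ be closed. Define a bipartite graph $\Gamma(P,j)$ by joining $i\in P$ to $v\in S_j$ when $v\in N_i(h_i)$.

If this graph has disjoint edges $iv$ and $i'v'$, we can make a *double move on $S_j$*. We exchange $x_i$ with $v$ and $x_{i'}$ with $v'$, close $S_i$ and $S_{i'}$, and open $S_j$, marking one of its two new vertices. If there are no two disjoint edges, then all edges of $\Gamma(P,j)$ share an endpoint.

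### Phase 1

This phase changes only unfrozen slots and has $a$ rounds. During a round, an unfrozen slot is *active* if it was open at the start of the round and has not been closed since. An unfrozen slot is *available* if fewer than $D$ moves have been made on it in the whole phase. We allow two kinds of moves.

- A double move on an available closed slot, using two active slots.
- A *single move on* an available open slot $S_j$. This requires an active slot $S_i$ and a vertex $v\in N_i(h_i)\cap S_j$. If $j=i$, close $S_i$. Otherwise exchange $x_i$ with $v$, close $S_i$, and move the mark of $S_j$ to its new vertex.

A round continues while at least $\alpha s/4$ slots are active.

Marked vertices of unfrozen slots stay in $F$. So a slot receives at most $2D$ vertices through moves made on it, all from $F$. It receives at most one further vertex per round, when it is closed. Thus, throughout this phase,
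$$|S_j\setminus K_j|\le2D+a,\qquad |S_j\setminus(K_j\cup F)|\le a. \tag{5}$$
In particular, (4) holds.

We check that a move always exists during a round. Each move reduces the number of open slots by one, so there are at most $s$ moves in total. Hence at most $s/D+o(s)\le2\alpha^3s$ slots are unavailable, including the frozen ones.

Let $P$ index the active slots, with $|P|\ge\alpha s/4$, and suppose no move exists. For $i\in P$, Lemma 6(b) shows that at most $2\sqrt{2\alpha^3}\,s\le\alpha s/8$ vertices of $N_i(h_i)$ lie outside the available slots. As no single move exists, all the others lie in available closed slots. For each such slot, the edges of $\Gamma(P,j)$ share an endpoint, so by Lemma 6(a) there are at most $\max\{|P|,\Delta\}=|P|$ of them. There are at most $(1-\alpha/4)s$ closed slots. Therefore
$$(1-\alpha/8)s|P|\le(1-\alpha/4)s|P|,$$
a contradiction.

A round starting with $u$ open unfrozen slots ends with at most $u/2+\alpha s/4$, because opening a slot closes two active ones. After $a$ rounds, at most $2^{-a}s+\alpha s/2\le\alpha s$ unfrozen slots are open.

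### Phase 2

Declare the unfrozen closed slots *fresh*. An *improvement* takes at most three open slots outside the reservoir and at most three fresh slots. It redistributes their vertices among them, so that each stays a $k$-set and receives at most three new vertices. It must close all the chosen open slots and reduce the total number of open slots. The chosen fresh slots cease to be fresh; they may be opened, with arbitrary marks.

Make improvements until none exists. At the start of the phase, at most $2\alpha s$ slots are open or frozen. So there are at most $2\alpha s$ improvements, and at the end at most $8\alpha s$ slots are not fresh.

Each slot takes part at most twice, once while fresh and once while open. So (5) implies that (4) still holds. Neither phase changes the reservoir or the absorbers.

## 5. Completing the matching

### 5.1. Fewer than $t$ slots outside the reservoir are open

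By Lemma 4(c), we can choose a vertex of $N_i(h_i)$ for each of these open slots $S_i$, with the chosen vertices in distinct reservoir cells. Exchange each chosen vertex with the corresponding $x_i$. Now every slot outside the reservoir is an edge of its colour. Each reservoir slot $S_i$ has the form $g+x$, where $g$ is a $(k-1)$-subset of $K_i$.

Choose $y\in K_0$, using $r\ge1$. Treat the $10t$ reservoir slots in turn. For $S_i=g+x$, Lemma 5(iii) gives an unused absorber serving $(i,g,x,y)$. Use it to add colour $i$ to the matching, and take the one vertex it leaves uncovered as the next $y$. At the end we have disjoint edges of all $s$ colours.

### 5.2. At least $t$ slots outside the reservoir are open

Let $P$ index $t$ of them. By Lemma 6(b), for $i\in P$ at least $(1-6\sqrt\alpha)s$ vertices of $N_i(h_i)$ lie in fresh slots. A double move on a fresh slot would be an improvement. So for each fresh $S_j$, all edges of $\Gamma(P,j)$ share an endpoint.

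Let $R$ be the set of indices $j$ of fresh slots in which some vertex $v_j\in S_j$ has degree at least three in $\Gamma(P,j)$. The graph $\Gamma(P,j)$ has at most $t$ edges for $j\in R$, and at most $\Delta=\alpha t$ edges for every other fresh slot. Hence $(1-6\sqrt\alpha)st\le|R|t+\alpha ts$, so
$$b:=s-|R|\le7\sqrt\alpha\,s .$$
Put
$$
g_j=S_j-v_j\quad(j\in R),\qquad I=\bigcup_{j\in R}g_j,\qquad A_0=\{v_j:j\in R\},\qquad \beta=6\alpha^{1/4}.
$$
A *variant* of $g_j$ is a $(k-1)$-subset of $I$ with at least $k-2$ vertices in $g_j$. This includes $g_j$ itself.

**Lemma 7.** *If $j\in R$ and $g$ is a variant of $g_j$, then $N_j(g)\cap I=\emptyset$ and $|N_j(g)\cap A_0|\ge(1-\beta)s$.*

*Proof.* Suppose $u\in N_j(g)\cap I$. The edge $e=g+u\in H_j$ lies in $I$ and has at most two vertices outside $g_j$. So it meets $p\le3$ slots, one of which is $S_j$.

For each of these slots $S_l$, choose a different $i\in P$ with $v_l\in N_i(h_i)$, exchange $v_l$ with $x_i$, and close $S_i$. At most two further exchanges among the $p$ slots turn $S_j$ into $e$. Keep $S_j$ closed and open the other $p-1$. We have closed $p$ slots and opened $p-1$, and each slot has received at most three vertices. This is an improvement, a contradiction.

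The second assertion follows from the first and Lemma 6(b), applied to the slots outside $R$ with $\zeta=7\sqrt\alpha$. ∎

From now on the slots stay fixed, and we build the required matching from scratch.

Call a vertex *popular* if it lies in $N_j(g_j)$ for at least $s/10$ indices $j\in R$. Three facts hold.

- No vertex of $I$ is popular, by Lemma 7.
- Each of $S_0,\dots,S_s$ has at most $10\Delta$ popular vertices, by Lemma 6(a).
- At most $2\beta s$ vertices of $A_0$ are not popular. Indeed, each $N_j(g_j)$ misses at most $\beta s$ vertices of $A_0$, while a vertex that is not popular is missed for at least $s/2$ indices $j\in R$.

If there are at most $s$ popular vertices, let $A$ be the set of all of them. Otherwise let $A$ consist of $s$ popular vertices, including all those in $A_0$. Then
$$q:=s-|A|\le b+2\beta s\le3\beta s .$$

**Step 1: $q$ edges avoiding $A$.** We choose $q$ distinct indices $j\in R$ and distinct vertices $u_j\in N_j(g_j)\setminus A$, taking at most $2\Delta$ vertices from each of $S_0,\dots,S_s$.

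Suppose fewer than $q$ have been chosen. Then $q>0$, so no vertex outside $A$ is popular. There are $p\ge s/2$ unused indices in $R$, and they give at least $pq$ pairs $(j,u)$ with $u\in N_j(g_j)\setminus A$. At most $qs/10\le pq/5$ pairs use a vertex already chosen. At most $q/(2\Delta)$ of the sets $S_l$ have reached their limit, and by Lemma 6(a) they account for at most $pq/2$ pairs. So another choice exists.

Put the edges $g_j+u_j$ into the matching. They are disjoint, because the set $U$ of chosen vertices avoids $I$ by Lemma 7.

**Step 2: a block for each remaining colour.** The set $E=V\setminus(I\cup A\cup U)$ has size
$$n-(k-1)(s-b)-s=(k-1)b+r .$$
For $j\in[s]\setminus R$, all but at most $12\Delta$ vertices of $S_j$ lie in $E$. So there are disjoint $(k-1)$-sets $B_j\subseteq E$, for $j\in[s]\setminus R$, with $|B_j\setminus S_j|\le12\Delta$. To obtain them, first give each $B_j$ as many vertices of $S_j\cap E$ as possible, and then fill the sets up arbitrarily.

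As $r\ge1$, some $x\in E$ is left over. Choose $j^*\in R$ not used in Step 1 and a vertex $y\in g_{j^*}$. Put $B_{j^*}=g_{j^*}-y+x$, and keep $y$ aside. Call the $b+1$ sets defined so far *exceptional blocks*. For every other $j\in R$ not used in Step 1, define the block $B_j=g_j$.

Each colour without an edge now has a block. There are $|A|$ blocks. They are disjoint from each other, from $A$, from $y$, and from the edges of Step 1.

**Step 3: the exceptional blocks.** Call $j\in R$ *intact* if colour $j$ has no edge yet, $B_j=g_j$, and $v_j$ is an unused vertex of $A$.

To *process* an exceptional block $B_i$, choose $u\in N_i(B_i)\cap S_j$ with $j$ intact. Put $B_i+u$ into the matching, so that $B_i$ is no longer a block. If $u=v_j$, this uses a vertex of $A$. Otherwise delete $u$ from $B_j$ and call $B_j$ *short*.

Process the exceptional blocks one at a time. Whenever there are two short blocks $B_j$ and $B_{j'}$, do the following at once.

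1. Move a vertex from $B_{j'}$ to $B_j$. This makes $B_j$ a variant of $g_j$.
2. Add to $B_{j'}$ the vertices $v_l,v_{l'}$ of two intact indices, which uses these two vertices of $A$. Neither block is now short.
3. Declare $B_{j'}$ exceptional and process it.

After this there is at most one short block. So each of the original $b+1$ exceptional blocks causes at most four indices to stop being intact. The number of indices in $[s]$ that are not intact is therefore always at most
$$b+2\beta s+q+1+4(b+1)\le6\beta s\le\alpha^{1/5}s. \tag{6}$$
Every exceptional block satisfies $|B_i\setminus K_i|\le13\Delta$. By Lemma 6(b), at most $2\alpha^{1/10}s<s$ vertices of $N_i(B_i)$ lie outside the slots with intact indices. So the required vertex $u$ always exists.

Processing a block preserves the identity
$$
\#\{\text{unused vertices of }A\}=\#\{\text{blocks}\}+\#\{\text{short blocks}\},
$$
and so do operations 1 and 2 taken together. Hence at the end there are at least as many unused vertices of $A$ as blocks. If a short block remains, add $y$ to it. Every remaining block $B_j$ is now a variant of $g_j$.

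**Step 4: Hall's theorem.** Join each remaining block $B_j$ to the unused vertices of $A$ in $N_j(B_j)$. By Lemma 7 and (6), each block has degree at least $(1-7\beta)s\ge0.99s$. By popularity and (6), each unused vertex of $A$ has degree at least $s/10-6\beta s\ge0.09s$.

Hall's condition therefore holds for every set of at most $0.99s$ blocks. A larger set omits fewer than $0.01s$ blocks, so its neighbourhood contains every unused vertex of $A$, and Hall's condition holds again. Thus the blocks extend by distinct unused vertices of $A$ to edges of their colours. This completes the matching and proves Theorem 1. ∎

## 6. Counterexamples

The notation in this section is independent of Sections 2–5. For a subset $B$ of an abelian group, $hB$ denotes the $h$-fold sumset.

Haight [4] and Ruzsa [15] constructed sets whose difference set is the whole group but whose $h$-fold sumset is small. We need a bound on the size of the group. We use Ruzsa's sets of the form $\{\varphi(x),\varphi(x)+x\}$, with coordinates indexed by a forest.

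**Lemma 8.** *For every $h\ge6$ there are a prime $p>h$, a vector space $G$ over $\mathbb F_p$ with $|G|\le\exp(h^{9h})$, and a set $B\subseteq G$ with $B-B=G$ and $|hB|\le|G|/10$.*

*Proof.* Choose a prime $p$ with $h^{10h}\le p\le2h^{10h}$. Encode the elements of $\mathbb F_p$ by distinct strings of $L=\lceil\log_2p\rceil\le h^3$ bits. Let
$$Q=\{u/w\in\mathbb F_p:\ 1\le w\le h,\ 0\le u\le w\},$$
so that $|Q|\le h^2$.

Define a rooted forest with one root, of depth $0$, for each $\rho\in Q$. A node of depth $j<h-1$ has one child for each
$$(l,b,\rho,\rho')\in[j+1]\times[L]\times Q\times Q .$$
The node set $\Lambda$ satisfies $|\Lambda|\le(h^5L)^h\le h^{8h}\le p/10$. Let $G=\mathbb F_p^\Lambda$. Then $|G|\le2^{L|\Lambda|}\le\exp(h^{9h})$.

To each node $c$ of depth $j$ we attach a partition of $G$ into $j+1$ numbered classes, possibly empty, each with a weight in $Q$. The root $\rho$ has one class, of weight $\rho$. For the child $(l,b,\rho,\rho')$ of $c$, split class $l$ according to bit $b$ of the coordinate $x_c$, and give the two parts weights $\rho$ and $\rho'$. The other classes keep their weights.

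Let $\rho_c(x)$ be the weight of the class containing $x$ at node $c$. Define $\varphi:G\to G$ and $B$ by
$$\varphi(x)_c=-\rho_c(x)\,x_c,\qquad B=\{\varphi(x),\ \varphi(x)+x:\ x\in G\}.$$
Clearly $B-B=G$.

Any $z\in hB$ has the form
$$z=\sum_{i=1}^h\bigl(\varphi(x^i)+\epsilon_ix^i\bigr),\qquad x^i\in G,\quad\epsilon_i\in\{0,1\}.$$
Say that a node *fits* if each of its classes contains some $x^i$, and the weight of each class is the average of $\epsilon_i$ over the indices $i$ with $x^i$ in that class. Some root fits. Let $c$ be a fitting node of greatest depth.

Suppose $x^i$ and $x^{i'}$ lie in the same class at $c$, but $x^i_c\ne x^{i'}_c$. Then $c$ has fewer than $h$ classes, so it has children. Splitting that class by a bit on which $x^i_c$ and $x^{i'}_c$ differ, with the two resulting averages as weights, gives a fitting child. This contradicts the choice of $c$.

So within each class, all the $x^i_c$ have a common value $\xi$. If the class contains $w$ of the terms and $u$ of them have $\epsilon_i=1$, it contributes $(u-w\cdot u/w)\xi=0$ to $z_c$. Hence $z_c=0$.

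Every element of $hB$ thus has a zero coordinate, and $|hB|\le|\Lambda||G|/p\le|G|/10$. ∎

**Proof of Theorem 3.** Apply Lemma 8 with $h=2(s+r)$. Put $q=|G|$, $M=6q^2$ and $T=B+B$. Then $|(s+r)T|\le q/10$.

For all $x,y\in G$ we can fix $a(x,y)\in T$ such that
$$x+a(x,y)\in T\qquad\text{and}\qquad y+a(x,y)\in T. \tag{7}$$
Indeed, write $x=b_1-b_1'$ and $y=b_2-b_2'$ with all four terms in $B$, and take $a(x,y)=b_1'+b_2'$.

Let $k\ge M$ and $n=ks+r$, so that $n\ge12q^2$. Partition an $n$-set $V$ into parts $V_{x,y}$, for $x,y\in G$, each of size at least $\lfloor n/q^2\rfloor\ge0.9n/q^2$. Give each $v\in V_{x,y}$ the label $\lambda(v)=a(x,y)\in T$.

Fix $\sigma\notin(s+r)T$. Since $p>s$, there is $\theta\in G$ with $\sum_{v\in V}\lambda(v)-s\theta=\sigma$. For $S\subseteq V$, put
$$w(S)=\sum_{v\in S}\lambda(v)-\theta .$$

Call $S$ *$x$-heavy* if it contains more than half of $V_{x,y}$ and more than half of $V_{y,x}$ for every $y\in G$. Call $S$ *heavy* if it is $x$-heavy for some $x$. An $x$-heavy set and a $y$-heavy set meet inside $V_{x,y}$, so no two heavy sets are disjoint.

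The edges of $H$ are the $k$-sets $e$ of either of the following types:

1. $w(e)\in T$;
2. $e$ is heavy and $\sigma-w(e)\notin(s+r-1)T$.

*The matching number.* Suppose $e_1,\dots,e_s$ are disjoint edges, leaving $u_1,\dots,u_r$ uncovered. Then
$$\sigma=w(e_1)+\dots+w(e_s)+\lambda(u_1)+\dots+\lambda(u_r).$$
At most one of the edges is heavy, so we may assume that $e_2,\dots,e_s$ have type 1. Then $\sigma-w(e_1)\in(s+r-1)T$, so $e_1$ does not have type 2. It therefore has type 1, which gives $\sigma\in(s+r)T$, a contradiction. Hence $\nu(H)<s$.

*The codegree.* Let $g$ be a $(k-1)$-set, and put $x=w(g)$.

If $g$ is not $x$-heavy, then at least half of some part $V_{x,y}$ or $V_{y,x}$ lies outside $g$. By (7), each of these vertices extends $g$ to an edge of type 1. So $g$ lies in at least $0.45n/q^2\ge n/M$ edges.

Now suppose $g$ is $x$-heavy, and let $v\in V_{y,z}\setminus g$. The set $g\cup\{v\}$ is heavy. If it is not an edge, then $\sigma-x-a(y,z)\in(s+r-1)T$. Adding $y+a(y,z)\in T$ gives $\sigma-x+y\in(s+r)T$, which holds for at most $q/10$ values of $y$. So the number of edges containing $g$ is at least
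$$0.9q^2\cdot\frac{0.9n}{q^2}-k\ge0.31n\ge n/M .$$

Thus $\delta(H)\ge n/M\ge s$. ∎
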